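\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SMP}{\mathit{SMP}}
\newcommand{\GIP}{\mathit{GAPIP}}
\newcommand{\perf}{\mathit{perf}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator*{\Ex}{\mathbf{E}}

\title{\bfseries A Short Proof that Collision Complexity Characterises\\ Shared Randomness in Simultaneous Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players each send one message to a referee, and their only means of coordination is a source of imperfectly correlated randomness. How much is such a source worth? Bavarian, Gavinsky and Ito answered this question, up to poly-logarithmic factors, in terms of the \emph{collision complexity} of the source.

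We give a short, self-contained proof of their theorem. The lower bound uses one greedy partition of each player's inputs and one second-moment estimate. It needs no information theory, hybrid argument or maximum correlation. It is also sharper than the original by a logarithmic factor, and it determines the complexity of the \emph{gap-inner-product} function up to an absolute constant for every source.
\end{abstract}

\section{Introduction}

Players who cannot talk to each other can still coordinate if their random choices are correlated. With a common random string they can, for instance, both examine the same random coordinate of their inputs. With a weaker correlation each of them may have to examine many coordinates before the two have one in common. Bavarian, Gavinsky and Ito~\cite{BGI} proved that, in simultaneous communication, this overhead is essentially the worst-case price of imperfect randomness. The purpose of this paper is to prove their result simply.

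\begin{definition}[Source]
A \emph{source of shared randomness} is a distribution $\rho$ on a finite set $U\times V$. The players may draw any finite number of independent samples $(u,v)\sim\rho$. Alice is shown the first component of each sample and Bob the second. The \emph{perfect} source $\rho_{\perf}$ is uniform on $\{00,11\}$.
\end{definition}

\subsection{Shared randomness in SMP communication: definitions}

In a \emph{simultaneous message passing (SMP)} protocol with source $\rho$, Alice holds $x$ and Bob holds $y$. Each computes a message from his or her input and part of the samples, and a referee computes an answer from the two messages. The cost is the worst-case total length of the messages. For a partial function $f$ with any range, $\SMP_\rho(f)$ is the least cost of a protocol that errs with probability less than $1/3$ on each input where $f$ is defined. We write $\SMP_{\perf}$ when $\rho=\rho_{\perf}$.

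As in~\cite{BGI}, the players may also toss private coins. For the \emph{non-degenerate} sources considered there, meaning those with neither marginal constant, this is only a convenience (Remark~\ref{rem:coins}).

The \emph{collision complexity} $\col_\rho(n)$ is, informally, the size of the subsets of $[n]$ that the players must output, without communicating, so that every $i\in[n]$ lies in both subsets with probability at least $1/n$. It is $\Theta(1)$ for the perfect source and $\Theta(\sqrt n)$ for independent coins. The formal definition is in Section~\ref{sec:col}.

\subsection{Our results}

The function that witnesses the lower bound is the one used in~\cite{BGI}.

\begin{definition}[Gap-inner-product]
For $x,y\in(\F_2^m)^n$ and $b\in\{0,1\}$, set $\GIP_{n,m}(x,y)=b$ if $x_i\cdot y_i=b$ for at least $2n/3$ indices $i\in[n]$. On all other inputs the function is undefined.
\end{definition}

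\begin{theorem}\label{thm:main}
Let $\rho$ be a source and let $n\ge2$. Every partial function $f$ on $\{0,1\}^n\times\{0,1\}^n$ satisfies
\begin{equation}\label{eq:main1}
 \SMP_\rho(f)=O\bigl(\col_\rho(n)\cdot(\SMP_{\perf}(f)+\log n)\bigr).
\end{equation}
Moreover, for every integer $m\ge 8\log n$,
\begin{equation}\label{eq:main2}
 \SMP_\rho(\GIP_{n,m})=\Theta\bigl(m\cdot\col_\rho(n)\bigr).
\end{equation}
All implied constants are absolute.
\end{theorem}

The main theorem of~\cite{BGI} states that $\SMP_\rho(f)=\widetilde O(\SMP_{\perf}(f)\col_\rho(n))$ and that $\SMP_\rho(g_n)=\widetilde\Theta(\col_\rho(n))$, where $g_n=\GIP_{n,8\log n}$ and $n$ is a power of two. Both statements are contained in Theorem~\ref{thm:main}. The bound~\eqref{eq:main1} is exactly the one proved there. For $g_n$, the bounds proved there are $\Omega(\max\{\log n,\col_\rho(n)\})$ and $O(\col_\rho(n)\log n)$, and~\eqref{eq:main2} shows that the upper one is the truth. Corollary~\ref{cor:length} restates this in terms of the input length.

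\section{Background and related work}

\paragraph{Imperfectly shared randomness.}
The SMP model is very sensitive to shared randomness: equality costs $O(1)$ bits with public coins and $\Theta(\sqrt n)$ bits with private ones~\cite{NS,BK}. General sources in this model were introduced in~\cite{BGI}. One-way and two-way protocols with imperfect randomness were studied by Canonne et al.~\cite{CGMS}. Later work includes~\cite{GKS} on permutation-invariant functions and~\cite{KL} on noisy entanglement and the number of samples required.

\paragraph{The original proof.}
The only earlier proof of the characterisation that we know of is the one in~\cite{BGI}. Its lower bound begins with an entropy argument for a random access problem, adapted from~\cite{GKRW} and posed in a strengthened SMP model. A reduction transfers that bound to a second auxiliary problem, and a hybrid argument then fixes the inner products one at a time. Fixing them gives the players extra correlated randomness. This is shown to be useless by means of maximum correlation, its tensorisation, and an equivalence between collision complexity and a second measure, agreement complexity.

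We keep two ideas from that lower bound. A collision protocol is read off from the coordinates that the messages reveal, and the hard inputs have equal inner products on a large set of rarely revealed coordinates. All the steps listed above are dropped. Our upper bound follows the protocol of~\cite{BGI}, with a more direct analysis.

\paragraph{Dense sets and lifting.}
Our tools come from query-to-communication lifting. Blockwise density, and its use with a Fourier expansion to control many inner products at once, are due to G\"o\"os, Lovett, Meka, Watson and Zuckerman~\cite{GLMWZ}. Lemma~\ref{lem:partition} is a variant of the density-restoring partition of G\"o\"os, Pitassi and Watson~\cite{GPW}. The second-moment calculation in Lemma~\ref{lem:bias} is the familiar one behind Lindsey's lemma and the leftover hash lemma~\cite{CG,ILL}.

The randomised lifting theorems~\cite{GPW,CFKMP} do not give~\eqref{eq:main2}, because gap majority is solved by a single random query. Their simulations query a coordinate as soon as \emph{either} player fixes it. The point of Lemma~\ref{lem:bias} is that, with simultaneous messages, a coordinate matters only when \emph{both} players fix it. Everything we use from these works is proved below.

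\section{Preliminaries}

Logarithms are to base two. For $x\in(\F_2^m)^n$ and $S\subseteq[n]$, we write $x_S=(x_i)_{i\in S}$. An element drawn from a finite set is uniform unless we say otherwise, and $\one_E$ is the indicator of $E$.

Apart from the Markov and Cauchy--Schwarz inequalities, we use only Hoeffding's inequality~\cite{Hoe}: the average of $N$ independent $\{0,1\}$-valued variables exceeds its mean by $\delta$ or more with probability at most $e^{-2\delta^2N}$. In particular, a protocol with error at most $0.45$ can be brought below error $1/3$ by repeating it a constant number of times and taking the most frequent answer.

\section{Collision complexity}\label{sec:col}

\begin{definition}[Collision complexity~\cite{BGI}]
In a \emph{collision protocol} for $\rho$ over $[n]$, Alice and Bob output sets $A,B\subseteq[n]$, each using only his or her part of the samples and private coins. The protocol has \emph{size} $k$ if $|A|,|B|\le k$ always. The number $\col_\rho(n)$ is the least size of a collision protocol with
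\[
 \Pr[i\in A\cap B]\ge 1/n\qquad\text{for all } i\in[n].
\]
\end{definition}

Clearly $1\le\col_\rho(n)\le n$. The only other property we need is that it suffices to collide on some of the coordinates, with a somewhat smaller probability.

\begin{lemma}\label{lem:boost}
Suppose that a collision protocol for $\rho$ of size $k$, over any domain, has $h\ge1$ elements $i$ with $\Pr[i\in A\cap B]\ge p>0$. Then for every $n\ge2$,
\[
 \col_\rho(n)\le\Bigl\lceil\frac nh\Bigr\rceil\Bigl\lceil\frac2{pn}\Bigr\rceil k .
\]
\end{lemma}

\begin{proof}
Split $[n]$ into $h$ possibly empty groups of size at most $\lceil n/h\rceil$, one for each of the $h$ elements. The players run the protocol $t=\lceil 2/(pn)\rceil$ times independently. Each outputs the union of the groups whose element he or she obtained in some run. A given member of $[n]$ fails to be in both outputs with probability at most
\[
 (1-p)^t\le\frac1{1+pt}\le\frac n{n+2}\le1-\frac1n .\qedhere
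\]
\end{proof}

\begin{remark}[Private coins]\label{rem:coins}
If $\rho$ is non-degenerate, a player can approximate private coins arbitrarily well from additional samples that the other player ignores. This does not change $\SMP_\rho(f)$, since the error bound is strict and there are finitely many inputs. For $n\ge2$ it changes $\col_\rho(n)$ by at most a factor of two, since the union of two independent runs has collision probability at least $2/n-1/n^2>1/n$. So Theorem~\ref{thm:main} also holds for these sources when private coins are forbidden.
\end{remark}

\section{Simulating perfect shared randomness}

Both upper bounds in Theorem~\ref{thm:main} come from the following simulation.

\begin{proposition}\label{prop:sim}
Let $n\ge2$ and $N=200n$. Let $\Pi_1,\dots,\Pi_N$ be deterministic SMP protocols of cost at most $c$ such that, on each input where $f$ is defined, at most $2N/5$ of them err. Then $\SMP_\rho(f)=O(\col_\rho(n)(c+\log n))$.
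\end{proposition}

\begin{proof}
Take an optimal collision protocol over $[n]$, of size $k=\col_\rho(n)$. Since $\Ex[|A|+|B|]\le2k$, some $i\in[n]$ has $\Pr[i\in A]+\Pr[i\in B]\le2k/n$. The players perform $N$ independent runs $(A_t,B_t)$ and form
\[
 P=\{t\in[N]: i\in A_t\},\qquad Q=\{t\in[N]: i\in B_t\}.
\]
Alice sends the indices $t\in P$ in random order, each with her message in $\Pi_t$. Bob does the same for $Q$. The referee finds the first $t$ on Alice's list that is also on Bob's, and answers as in $\Pi_t$. If there is no such $t$, he answers arbitrarily.

We have $\Pr[P\cap Q=\emptyset]\le(1-1/n)^N\le e^{-200}$. Otherwise, by symmetry among the runs, the chosen $t$ is uniform in $[N]$. The error is therefore at most $2/5+e^{-200}$.

To bound the cost, let a player send nothing if his or her set has more than $10^4k$ elements. As $\Ex[|P|+|Q|]\le400k$, Markov's inequality shows that this affects the execution with probability at most $1/25$. The cost is now $O(k(c+\log n))$ and the error is below $0.45$, which repetition reduces below $1/3$.
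\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For~\eqref{eq:main1} we use Newman's sampling argument~\cite{New}. Fix all random choices of an optimal $\SMP_{\perf}$ protocol for $f$, independently $N=200n$ times, to obtain $\Pi_1,\dots,\Pi_N$. On a given input, more than $2N/5$ of them err with probability at most $e^{-2N/15^2}<4^{-n}$. There are at most $4^n$ inputs, so some outcome satisfies the hypothesis of Proposition~\ref{prop:sim} with $c=\SMP_{\perf}(f)$.

For~\eqref{eq:main2}, consider the protocol in which the players send $x_i$ and $y_i$ and the referee outputs $x_i\cdot y_i$. List it $200$ times for each $i\in[n]$. On a legal input at most a third of the list errs, so Proposition~\ref{prop:sim} applies with $c=2m$.
\end{proof}

\section{The lower bound for gap-inner-product}

What remains of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:lower}
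Let $n\ge2$ and $m\ge\max\{8\log n,96\}$. For every source $\rho$,
\[
 \SMP_\rho(\GIP_{n,m})\ge\frac{m\cdot\col_\rho(n)}{240}.
\]
\end{theorem}

If instead $8\log n\le m<96$, then $m\col_\rho(n)\le mn$ is bounded by an absolute constant, and~\eqref{eq:main2} holds because a non-constant function needs at least one bit. Before proving Theorem~\ref{thm:lower}, we record what Theorem~\ref{thm:main} gives for inputs of a prescribed length.

\begin{cor}\label{cor:length}
For all large $N$ there is a partial Boolean function $f_N$ on $\{0,1\}^N\times\{0,1\}^N$ such that, for every source $\rho$,
\[
 \SMP_\rho(f_N)=\Theta\bigl(\col_\rho(\lceil N/\log N\rceil)\log N\bigr).
\]
This quantity is $\Omega(\col_\rho(N))$ and $O(\col_\rho(N)\log N)$.
\end{cor}

\begin{proof}
Let $m=\lceil8\log N\rceil$ and $n=\lfloor N/m\rfloor$, and pad $\GIP_{n,m}$ with ignored bits. By~\eqref{eq:main2} its complexity is $\Theta(\col_\rho(n)\log N)$. Lemma~\ref{lem:boost} gives $\col_\rho(s)\le\lceil s/t\rceil\lceil2t/s\rceil\col_\rho(t)$ for all $s,t\ge2$. Hence $\col_\rho(n)=\Theta(\col_\rho(\lceil N/\log N\rceil))$ and $\col_\rho(N)=O(\col_\rho(n)\log N)$. The last bound follows from~\eqref{eq:main1}, since sampling a common coordinate shows that $\SMP_{\perf}(f_N)=O(\log N)$.
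\end{proof}

\subsection{Outline of the proof}

Run a protocol of cost $c$ on uniformly random inputs. We refine Alice's message so that it singles out a set $I$ of typically $O(c/m)$ coordinates, outside which her input is still well spread. Bob gets a set $J$ in the same way. Each player can compute his or her set alone, so $(I,J)$ is a collision protocol.

We then show that a parity of inner products is hidden from the referee unless it involves a coordinate of $I\cap J$. Summing over parities, we find that in a correct protocol $I\cap J$ meets every set of at least $2n/3$ coordinates with constant probability. Many coordinates therefore have collision probability $\Omega(1/n)$, and Lemma~\ref{lem:boost} gives $\col_\rho(n)=O(c/m)$.

From now on $\Sigma=(\F_2^m)^n$ and $q=2^{m/8}$. Thus each block $x_i$ takes $q^8$ values, and $q\ge\max\{n,2^{12}\}$.

\subsection{Refining a message}

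\begin{lemma}\label{lem:partition}
Let $M$ be a function on $\Sigma$ taking at most $K$ values. There is a partition of $\Sigma$ into cells, each cell $X$ carrying a label $I(X)\subseteq[n]$, with the following properties.
\begin{enumerate}
\item[(a)] $M$ is constant on each cell.
\item[(b)] If $T\subseteq[n]\setminus I(X)$, then $\Pr_{x\in X}[x_T=\beta]\le q^{-6|T|}$ for every $\beta$.
\item[(c)] For each integer $k\ge0$, the cells with $|I(X)|>k$ cover at most a $Kq^{-2(k+1)}$ fraction of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R=\Sigma$. While $R$ is non-empty, choose a value $a$, a set $I\subseteq[n]$ and $\alpha\in(\F_2^m)^I$ to maximise
\[
 q^{6|I|}\,|X|,\qquad\text{where } X=\{x\in R: M(x)=a,\ x_I=\alpha\}.
\]
Make $X$ a cell with label $I$ and remove it from $R$. The maximum is positive, so the process ends. Property (a) is clear.

For (b), the choice $(a,\,I\cup T,\,(\alpha,\beta))$ was also available, so
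\[
 q^{6|I|+6|T|}\,|\{x\in X:x_T=\beta\}|\le q^{6|I|}|X|.
\]

For (c), compare with the choice of the empty set and the most frequent value of $M$ on $R$. Since $|X|\le q^{-8|I|}|\Sigma|$, at every step
\[
 |R|/K\le q^{6|I|}|X|\le q^{-2|I|}|\Sigma|.
\]
Apply this at the first step with $|I|>k$, if there is one. At that step $R$ still contains all cells whose labels have more than $k$ elements.
\end{proof}

\subsection{Parities that avoid the common coordinates}

For $S\subseteq[n]$, let $\chi_S(x,y)=(-1)^{\sum_{i\in S}x_i\cdot y_i}$.

\begin{lemma}\label{lem:bias}
Take two labelled partitions of $\Sigma$ with property (b), one with cells $X$ and labels $I(X)$, the other with cells $Y$ and labels $J(Y)$. Let $S\subseteq[n]$, and let $E$ be a union of rectangles $X\times Y$, each satisfying $I(X)\cap J(Y)\cap S=\emptyset$. Then
\[
 \Bigl|\Ex_{x,y\in\Sigma}[\chi_S\one_E]\Bigr|\le2q^{-3|S|/2}.
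\]
\end{lemma}

\begin{proof}
Call a cell \emph{free} if its label contains at most half of $S$. In each rectangle of $E$ the two labels cover disjoint parts of $S$, so at least one of the two cells is free. Let $E_1$ be the union of those rectangles of $E$ in which $X$ is free, and let $E_2=E\setminus E_1$.

Let $X$ be free and put $T=S\setminus I(X)$, so that $|T|\ge|S|/2$. With $y$ uniform in all of $\Sigma$ and $x,x'$ independent, property (b) gives
\[
 \Ex_y\Bigl(\Ex_{x\in X}\chi_S(x,y)\Bigr)^2
 =\Ex_{x,x'\in X}\Ex_y\,\chi_S(x+x',y)
 =\Pr_{x,x'\in X}[x_S=x'_S]
 \le\Pr_{x,x'\in X}[x_T=x'_T]
 \le q^{-3|S|}.
\]
For every $X$ and $y$, the set $X\times\{y\}$ is either contained in $E_1$ or disjoint from it. Hence, by Cauchy--Schwarz,
\[
 \Bigl|\Ex_{x,y}[\chi_S\one_{E_1}]\Bigr|
 \le\sum_{X\text{ free}}\frac{|X|}{|\Sigma|}\,\Ex_y\Bigl|\Ex_{x\in X}\chi_S(x,y)\Bigr|
 \le q^{-3|S|/2}.
\]
In every rectangle of $E_2$ the cell $Y$ is free, so exchanging the players gives the same bound for $E_2$.
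\end{proof}

\subsection{A correct protocol produces collisions}

Fix a protocol for $\GIP_{n,m}$ with source $\rho$, cost $c$ and error at most $1/3$. Let $r$ denote all its randomness, that is, the samples and the coins of all participants. Let $r_A$ and $r_B$ be the parts seen by Alice and Bob.

For each $r_A$, Alice's message is a function on $\Sigma$ with at most $K=2^{c+1}$ values. Fix a partition for this function as in Lemma~\ref{lem:partition}, and let $I=I(r_A,x)$ be the label of the cell containing $x$. Define $J=J(r_B,y)$ in the same way for Bob. In what follows, $x$ and $y$ are uniform in $\Sigma$, regardless of the promise, and $x,y,r$ are independent.

\begin{lemma}\label{lem:hit}
If $L\subseteq[n]$ and $|L|\ge2n/3$, then $\Pr[I\cap J\cap L\ne\emptyset]\ge1/4$.
\end{lemma}

\begin{proof}
For $b\in\{0,1\}$, let $E_b$ be the event that $I\cap J\cap L=\emptyset$ and the referee's answer is not $b$. Together these two events cover the event $I\cap J\cap L=\emptyset$, so it suffices to show that $\Pr[E_b]\le3/8$. We will use the estimate
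\begin{equation}\label{eq:sum}
 \sum_{S\subseteq L}q^{-3|S|/2}=(1+q^{-3/2})^{|L|}\le e^{nq^{-3/2}}\le e^{1/64}<\frac{61}{60}.
\end{equation}

Consider the non-negative weight
\[
 w(x,y)=\prod_{i\in L}\bigl(1+(-1)^{b+x_i\cdot y_i}\bigr)=\sum_{S\subseteq L}(-1)^{b|S|}\chi_S(x,y).
\]
It vanishes unless $x_i\cdot y_i=b$ for all $i\in L$. In that case $\GIP_{n,m}(x,y)=b$, so $E_b$ has probability at most $1/3$ over $r$. Also $\Ex[w]=(1+(-1)^bq^{-8})^{|L|}<61/60$ by~\eqref{eq:sum}. Therefore
\[
 \Ex[w\one_{E_b}]\le\frac13\Ex[w]<\frac{61}{180}.
\]

Once $r$ is fixed, the two cells determine the labels and, by (a), the answer. So $E_b$ becomes a union of rectangles to which Lemma~\ref{lem:bias} applies for every $S\subseteq L$. Averaging over $r$ gives $|\Ex[\chi_S\one_{E_b}]|\le2q^{-3|S|/2}$. In the expansion of $\Ex[w\one_{E_b}]$, the term $S=\emptyset$ is $\Pr[E_b]$. Thus, by~\eqref{eq:sum},
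\[
 \Pr[E_b]\le\Ex[w\one_{E_b}]+2\sum_{\emptyset\ne S\subseteq L}q^{-3|S|/2}
 <\frac{61}{180}+\frac2{60}<\frac38.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor8c/m\rfloor$, so that $2^c<q^{k+1}$. We define a collision protocol of size $k$. Alice draws $x$ with her private coins and outputs $A=I(r_A,x)$ if this set has at most $k$ elements, and $A=\emptyset$ otherwise. Bob obtains $B$ from $J(r_B,y)$ in the same way.

By (c), each of the events $A\ne I$ and $B\ne J$ has probability at most $2^{c+1}q^{-2(k+1)}\le2/q$. Lemma~\ref{lem:hit} then shows that every $L\subseteq[n]$ with $|L|\ge2n/3$ satisfies
\[
 \sum_{i\in L}\Pr[i\in A\cap B]\ge\Pr[A\cap B\cap L\ne\emptyset]\ge\frac14-\frac4q>\frac15 .
\]
The set $L=\{i:\Pr[i\in A\cap B]<1/(5n)\}$ violates this inequality, so it has fewer than $2n/3$ elements. Hence more than $n/3$ coordinates have collision probability at least $1/(5n)$, and Lemma~\ref{lem:boost} gives
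\[
 \col_\rho(n)\le3\cdot10\cdot k\le\frac{240\,c}{m}.\qedhere
\]
\end{proof}

\end{document}
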